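# The exact limit of beneficial passive loss at finite strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Removing probability from a quantum system can raise the unconditional yield of a target. Li and Xue recently showed how to detect this effect to first order in the loss, but finite loss has required case-by-case numerical search. Here we determine the largest yield at every loss strength, for any finite-dimensional Hamiltonian, initial state, target and admissible loss subspace. When the loss may vary in time and also address an idle ancilla, the optimum equals the value of a semidefinite program built from the lossless Hamiltonian. If this program attains its optimum, the ancilla is unnecessary, and a Riccati equation supplies the optimal loss mode. For transfer from an admissible pure state to a pure target, we also give an explicit necessary and sufficient condition for loss of any strength to help. In the vibronic model where the best reported enhancement is 9.52%, we prove that strong static loss on the donor manifold gives more than 32%. Strong modulated loss on the original two donor states gives more than 103%. The exact optimum over all donor loss is 118.6%.

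---

Engineered environments can prepare quantum states and assist transport [1–3], and absorption can increase optical transmission [4]. Li and Xue [5] isolated the most restrictive form of this effect, in which population is only removed and the yield is not conditioned on survival. They proved that classical removal never helps. For quantum dynamics they constructed a response operator whose largest eigenvalue decides whether weak static loss helps.

That criterion is a derivative at zero loss. It does not bound the gain, certify a design at finite loss, or exclude a benefit from stronger loss. Related work treats parts of this problem. Zeno dragging steers a state by strong monitoring [6,7] and has been optimized at finite strength for a qubit [8]. The minimum loss needed to reproduce a prescribed non-Hermitian evolution has been studied under support constraints [9]. Semidefinite relaxations give upper bounds for general control problems [10,11], but these need not be attainable.

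Here we derive a bound for passive loss and prove that it is attained in the limit of optimal protocols. The bound combines the conservation-law viewpoint of Ref. [10] with the completion of squares of linear-quadratic control [12]. The idea that a workspace can make a Gram-matrix relaxation exact comes from quantum query complexity [13,14]. The additional step needed here is to convert an almost feasible relaxed trajectory into a positive loss operator of the same strength. We then identify when the workspace can be discarded, characterize advantages that linear response misses, and apply strong loss to vibronic transfer.

## Finite loss and a dressed target operator

Consider a finite-dimensional system with Hamiltonian $H$, initial state $\rho_0$ and target $A\ge0$. Let $P$ project onto the admissible loss subspace $\mathcal H_{\rm adm}$. Passive loss of strength at most $\gamma>0$ is described by

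$$
\dot\rho=-i[H,\rho]-\frac\gamma2\{K_t,\rho\},\qquad 0\le K_t\le P, \tag{1}
$$

with $K_t$ measurable in time. The yield is $Y=\operatorname{Tr}[A\rho(T)]$, its lossless value is $Y_0$, and $R=Y/T$.

Reference [5] takes $K$ constant with unit trace. It finds $\partial_\gamma R|_{\gamma=0}=\operatorname{Tr}(KG)$, where $G$ is the time average of $-\frac12P\{E_t,\rho_t\}P$ along the lossless trajectory and $E_t=e^{iH(T-t)}Ae^{-iH(T-t)}$.

We also allow a *spectator*. This is a finite-dimensional ancilla that starts in a pure state, has no Hamiltonian and is ignored by the target. It enters only through the loss operator, which then obeys $0\le K_t\le P\otimes1$. Let $Y^*(\gamma)$ be the supremum of $Y$ over all spectators and all $K_t$.

Purify $\rho_0$ as $|\Psi_0\rangle$, using a reference space of dimension $r=\operatorname{rank}\rho_0$. A *multiplier* is a bounded measurable operator $Z_t$ on this reference space whose Hermitian part $\Lambda_t=(Z_t+Z_t^\dagger)/2$ is bounded below by a positive constant. For a pure initial state it is one complex function of time. Each multiplier defines a dressed target on system and reference through the Riccati equation

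$$
-\dot S=i[H,S]+\frac\gamma4\,(Z-S)^\dagger P\Lambda^{-1}(Z-S),\qquad S_T=A. \tag{2}
$$

Our main result is that, for every $H$, $\rho_0$, $A$, $P$, $T$ and $\gamma$,

$$
\boxed{\,Y^*(\gamma)=\inf_Z\ \langle\Psi_0|S_0|\Psi_0\rangle\,} \tag{3}
$$

where the infimum runs over the multipliers for which Eq. (2) has a solution on $[0,T]$. Loss of strength at most $\gamma$ is therefore beneficial if and only if the right-hand side exceeds $Y_0$. Each such multiplier certifies an upper bound on all loss protocols, including the static ones of Ref. [5].

Optimizing $Y$ over $K_t$ is not a convex problem, but Eq. (3) is. Its value is the infimum of the linear function $\langle\Psi_0|S_0|\Psi_0\rangle$ over pairs $(S,Z)$ with $S_T\ge A$ and

$$
\begin{pmatrix}-\dot S-i[H,S]&(Z-S)^\dagger P\\ P(Z-S)&4\Lambda/\gamma\end{pmatrix}\ge0 . \tag{4}
$$

This is a continuous-time semidefinite program, and the spectator does not appear in it.

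Two extensions follow from the proof. First, $Y^*$ is also the supremum over *time-independent* loss operators if the spectator may be a freely running clock. Second, for a general Lindblad generator $\mathcal L_0$, replacing $i[H,S]$ by $\mathcal L_0^\dagger S$ and taking $Z$ scalar gives the upper bound $Y\le\operatorname{Tr}(\rho_0S_0)$.

## Optimal modes without a spectator

Whenever the infimum in Eq. (3) is attained, $Y^*$ is reached exactly by a loss operator on the system alone. Along the resulting trajectory $\Psi_t$, this operator maximizes $\operatorname{Tr}(K\mathcal G_t)$ over $0\le K\le P$ at almost every time, where

$$
\mathcal G_t=-\tfrac12P\,\operatorname{Tr}_{\rm ref}\bigl\{S_t,|\Psi_t\rangle\langle\Psi_t|\bigr\}P . \tag{5}
$$

For a pure initial state, $\mathcal G_t$ has at most one positive eigenvalue. When it has one, $K_t$ can be taken to be the projector onto the corresponding eigenvector. At $\gamma=0$ we have $S_t=E_t$, and the time average of $\mathcal G_t$ is $G$. The principal-eigenvector rule of Ref. [5] thus becomes a globally optimal rule at finite loss once $E_t$ is replaced by $S_t$.

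The infimum is attained over a finite range of strengths under a simple condition. Let $\psi_t$ be a pure lossless trajectory, and suppose that $P\psi_t$ and $PE_t\psi_t$ are linearly independent for all $t\in[0,T]$. Then there is a $\gamma_0>0$ such that, for every $\gamma\le\gamma_0$, the infimum is attained and a rank-one loss on the system is optimal.

For unrestricted loss the spectator is unnecessary at every strength. If $P=1$, the initial state is pure and $A$ is a nonzero projector, then

$$
Y^*(\gamma)=\max_{0\le\vartheta\le\pi/2}e^{-\gamma T\sin^2\vartheta}\,
\sin^2\!\Bigl(\arcsin\sqrt{Y_0}+\frac{\gamma T}{4}\sin2\vartheta\Bigr). \tag{6}
$$

The Hamiltonian enters only through $Y_0$. The optimal mode keeps a constant angle to the state, much as the measurement axis leads the state in optimal qubit dragging [8].

In general the spectator cannot be dropped. Take a qubit with $H=0$, $P=|0\rangle\langle0|$, initial state $|+\rangle$ and target $|-\rangle$. Loss on the system alone gives $Y\le1/4$. With a spectator qubit, dragging can reverse the sign of the $|0\rangle$ amplitude, and $Y\to1$ as $\gamma\to\infty$.

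## Advantage hidden from linear response

For state-to-state transfer, the lossless trajectory decides explicitly whether any amount of loss can help. Suppose that $\dim\mathcal H_{\rm adm}\ge2$, that the initial state $\psi_0$ lies in $\mathcal H_{\rm adm}$, and that $A=|\phi\rangle\langle\phi|$ with $Y_0>0$. Then no passive loss of any strength raises the yield if and only if

$$
PE_t\psi_t=\lambda(t)\,P\psi_t\quad\text{on }[0,T],\qquad
\lambda\ \text{real, non-negative and non-increasing}. \tag{7}
$$

If Eq. (7) fails, rank-one pulses on the system alone give a gain. If it holds, even a spectator gives none.

Linear response sees only part of this condition. At a time when $P\psi_t\neq0$, the first-order response is non-positive for every mode exactly when $PE_t\psi_t=\lambda P\psi_t$ for a *complex* $\lambda$ with $\operatorname{Re}\lambda\ge0$. A phase in $\lambda$, or an increase of $\lambda$ with time, therefore signals an advantage that is absent at first order.

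For example, take a two-level system $H=\delta\sigma_z+g\sigma_x$ with $\delta,g\neq0$, driven from its $\sigma_z=-1$ level to the other. Let $\mathcal H_{\rm adm}$ be spanned by the initial level and one uncoupled level, and put $\Omega=\sqrt{\delta^2+g^2}$. Then

$$
\lambda(t)=\frac{(g/\Omega)^2\sin\Omega T\,\sin\Omega(T-t)}{\cos\Omega t+i(\delta/\Omega)\sin\Omega t}.
$$

For $\Omega T\le\pi/2$ the real part is non-negative, so no mode helps to first order at any time. The imaginary part is nonzero, so strong loss does help.

## Strong loss doubles vibronic transfer

The donor–acceptor model of Ref. [5] has

$$
H=\frac\Delta2\sigma_z+\frac J2\sigma_x+\nu a^\dagger a+\frac\kappa2\sigma_z(a+a^\dagger),
\qquad \Delta=1.65J,\quad\kappa=1.2J,
$$

where $\sigma_z=+1$ on the acceptor. The initial state is $|D,1\rangle$, and the target is the acceptor projector $P_A$. We stay inside the search window of that work, $0.80\le\nu/\sqrt{\Delta^2+J^2}\le1.05$ and $2.5\le JT\le5.5$, and compare with its optimized lossless value $R_0^{\rm opt}=0.164761J$. The loss acts only on donor states, so it never transfers amplitude to the acceptor directly. None of the protocols below uses a spectator.

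| Loss | $R/J$ | Gain over $R_0^{\rm opt}$ |
|---|---|---|
| Static, rank one, on $\lvert D,0\rangle,\lvert D,1\rangle$ (numerical, Ref. [5]) | $0.1805$ | 9.52% |
| Static, on the donor manifold | $>0.218$ | more than 32% |
| Modulated, rank one, on $\lvert D,0\rangle,\lvert D,1\rangle$ | $>0.335$ | more than 103% |
| Supremum over all donor loss | $\sin^2(1.25)/2.5=0.3602\ldots$ | 118.6% |

The static protocol removes every donor state orthogonal to $(2|D,1\rangle-|D,0\rangle)/\sqrt5$. At $\nu=1.55J$ and $JT=2.5$ it gives

$$
\sqrt Y>0.739-6J/\gamma . \tag{8}
$$

The gain exceeds 11% for $\gamma\ge100J$ and 30% for $\gamma\ge1000J$.

The modulated protocol uses the same two admissible states as Ref. [5]. It drags the donor into a state that overlaps strongly with the acceptor's vibrational ground state, and then holds the two in resonance with a geometric phase. Its bound holds for all sufficiently large finite $\gamma$. The last row is approached with only three admissible donor states.

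## Discussion

Equation (3) replaces a first-order test by the exact optimum at every strength, and Eq. (7) identifies benefits that such a test cannot detect. The vibronic example shows that the difference is large: the two states previously credited with a 9.52% gain can more than double the time-normalized yield.

Three limits should be kept in view. For static loss without an ancilla, Eq. (3) is an upper bound that need not be tight. We have not bounded the spectator dimension needed when the infimum is not attained. Finally, the vibronic gains use strong loss together with either modulation or a larger admissible space. They do not contradict the numerical optimum of Ref. [5] within its static two-state family at $\gamma\le4J$.

## Methods

### Upper bound

Put $F=\frac12P\Lambda^{-1}(Z-S)$, so that the last term of Eq. (2) is $\gamma F^\dagger\Lambda F$. An admissible $K$ satisfies $KP=K$. It also commutes with $Z$, because they act on different tensor factors. Expanding the square gives

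$$
F^\dagger\Lambda F+\tfrac12\{K,S\}=(K-F)^\dagger\Lambda(K-F)+\Lambda K(1-K)\ge0 . \tag{9}
$$

The purified state obeys $\dot\Psi=-iH\Psi-\frac\gamma2K_t\Psi$. Differentiating $\langle\Psi_t|S_t|\Psi_t\rangle$ and integrating over time gives

$$
\langle\Psi_0|S_0|\Psi_0\rangle-Y=\gamma\int_0^T\langle\Psi_t|F^\dagger\Lambda F+\tfrac12\{K_t,S\}|\Psi_t\rangle\,dt\ \ge0 . \tag{10}
$$

This proves "$\le$" in Eq. (3).

By the Schur complement, Eq. (4) is Eq. (2) with "$\ge$" in place of "$=$", and the same calculation bounds $Y$. Applying Eq. (9) to $\frac{d}{dt}\operatorname{Tr}(S\rho)$ gives the Lindblad bound. A Hamiltonian acting only on the spectator commutes with $S$ and changes nothing.

### Rounding relaxed trajectories

We now drop the requirement that the loss term come from an operator. Fix a spectator with initial state $c$. For any square-integrable $v_t$ with $Pv_t=v_t$, let $\Psi_t$ solve

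$$
\dot\Psi=-iH\Psi-\tfrac\gamma2v
$$

from $\Psi_0\otimes c$. Define

$$
y(v)=\langle\Psi_T|A|\Psi_T\rangle,\qquad
M_t=\operatorname{Tr}_{\rm sys,sp}|\Psi_t-v_t\rangle\langle v_t| .
$$

Here $M_t$ acts on the reference space. A physical trajectory has $v=K\Psi$, and then $M\ge0$ because $K(1-K)\ge0$. The converse holds in a stable form. At each time, for any $N\ge0$ on the reference space, there is a $K$ on system and spectator with

$$
0\le K\le P\otimes1,\qquad \|K\Psi-v\|^2\le\|M-N\|_1 . \tag{11}
$$

To prove this, write $v$ and $P\Psi-v$ as matrices $B$ and $C$. Their rows label the admissible system–spectator space, and their $r$ columns label the reference. Then $B^\dagger C=M^{\mathsf T}$. Append $r$ rows to form

$$
\tilde B=\begin{pmatrix}B\\ \sqrt{N^{\mathsf T}}\end{pmatrix},\qquad
\tilde C=\begin{pmatrix}C\\ -\sqrt{N^{\mathsf T}}\end{pmatrix},\qquad
\tilde B^\dagger\tilde C=(M-N)^{\mathsf T}.
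$$

Let $X=\tilde B\tilde B^\dagger$ and $W=\tilde C\tilde C^\dagger$, and let $\Pi$ project onto the positive part of $X-W$, as in Helstrom's measurement [15]. The Powers–Størmer inequality [16] states that $\|\sqrt X-\sqrt W\|_2^2\le\|X-W\|_1$. Hence

$$
\begin{aligned}
\|\Pi(\tilde B+\tilde C)-\tilde B\|_2^2
&=\operatorname{Tr}(\Pi W)+\operatorname{Tr}[(1-\Pi)X]\\
&=\tfrac12\bigl(\operatorname{Tr}X+\operatorname{Tr}W-\|X-W\|_1\bigr)\\
&\le\operatorname{Tr}\bigl(\sqrt X\sqrt W\bigr)\le\|\sqrt X\sqrt W\|_1=\|\tilde B^\dagger\tilde C\|_1 .
\end{aligned}
$$

The appended rows of $\tilde B+\tilde C$ vanish, so the upper-left block of $\Pi$ is a $K$ satisfying Eq. (11). It depends measurably on the data.

Now run Eq. (1) with this $K_t$. Its propagator is a contraction, so Duhamel's formula places the physical final state within $\frac\gamma2\int\|K\Psi-v\|\,dt$ of $\Psi_T$. By Cauchy–Schwarz, for every integrable $N_t\ge0$,

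$$
\sqrt{y(v)}\le\sqrt{Y^*}+\frac\gamma2\Bigl(\|A\|\,T\int_0^T\|M_t-N_t\|_1\,dt\Bigr)^{1/2}. \tag{12}
$$

### Attainability of the bound

Define

$$
L(v,Z)=y(v)+\gamma\int_0^T\operatorname{Re}\operatorname{Tr}(Z_tM_t)\,dt .
$$

Note that $\operatorname{Tr}(ZM)=\langle v|Z|\Psi-v\rangle$. If Eq. (2) has a solution, differentiating $\langle\Psi|S|\Psi\rangle$ and completing the square gives

$$
L(v,Z)=\langle\Psi_0|S_0|\Psi_0\rangle-\gamma\int_0^T\|\Lambda^{1/2}(v-F\Psi)\|^2dt . \tag{13}
$$

Fix $y_*>Y^*$. We construct a multiplier whose bound is arbitrarily close to $y_*$ or below it.

Let $\mathcal C\subset\mathbb R\times L^1$ consist of all pairs $(y,M-N)$ with $y\le y(v)$ and $N_t\ge0$, taken over all spectators and all $v$. This set is convex. Indeed, two relaxed trajectories can be run on a direct sum of spectators with amplitudes $\sqrt p$ and $\sqrt{1-p}$, which averages both $y(v)$ and $M$.

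By Eq. (12), the point $(y_*,0)$ lies outside the closure of $\mathcal C$. The Hahn–Banach theorem gives a real $\eta$ and a bounded measurable $Z_t$ such that

$$
\eta y+\gamma\int_0^T\operatorname{Re}\operatorname{Tr}[Z(M-N)]\,dt<\eta y_*\qquad\text{on }\mathcal C .
$$

The choice $v=0$, $N=0$ gives $\eta Y_0<\eta y_*$. Thus $\eta>0$, and we scale it to 1. Since $N\ge0$ is arbitrary, $\Lambda_t\ge0$ almost everywhere. Taking $N=0$ gives $L(v,Z)<y_*$ for all $v$. From here on no spectator is needed.

Since $\frac{d}{dt}\|\Psi\|^2=-\gamma\operatorname{Re}\langle v|\Psi\rangle$, for every $\varepsilon>0$ we have

$$
L(v,Z+\varepsilon)=L(v,Z)+\varepsilon\bigl(1-\|\Psi_T\|^2-\gamma\|v\|_{L^2}^2\bigr)
\le y_*+\varepsilon-\varepsilon\gamma\|v\|_{L^2}^2 . \tag{14}
$$

Scaling $v$ to infinity shows that the part of $L(v,Z+\varepsilon)$ that is quadratic in $v$ is at most $-\varepsilon\gamma\|v\|_{L^2}^2$.

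It remains to show that Eq. (2), with multiplier $Z+\varepsilon$, does not blow up. Suppose that its solution exists on $[t,T]$. Apply Eq. (13) on that interval, starting from an arbitrary unit vector $\varphi$. It shows that $\langle\varphi|S_t|\varphi\rangle$ is the maximum over $v$ of the corresponding functional.

This maximum is non-negative, as $v=0$ shows. The quadratic part of the functional is the one just bounded, restricted to controls that vanish before $t$. The functional is therefore at most $\mathrm{const}\,(1+\|v\|_{L^2})-\varepsilon\gamma\|v\|_{L^2}^2$, with a constant independent of $t$ and $\varphi$. So $S_t$ is uniformly bounded and extends to $[0,T]$.

Equations (13) and (14) now give $\langle\Psi_0|S_0|\Psi_0\rangle\le y_*+\varepsilon$. Letting $y_*\downarrow Y^*$ and $\varepsilon\downarrow0$ proves Eq. (3).

For the time-independent version we use Howland's clock construction [17]. Extend $K_t$ by zero outside $[0,T]$. Add a coordinate $x$ with Hamiltonian $-i\partial_x$ and wave function $f$, and apply the static loss $K_{\hat x}$. The yield is the average over $|f(x)|^2$ of the yields of the shifted protocols $K_{t+x}$. Translation is continuous in $L^1$, so this average tends to the original yield as $f$ concentrates at $x=0$.

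### Removing the spectator

Suppose that $Z$ attains the infimum, and take physical protocols whose yields tend to $Y^*$. By Eqs. (9) and (10), $v-F\Psi\to0$ in $L^2$ along this sequence. Let $\Psi^F$ be the spectator-free relaxed trajectory with $v=F\Psi^F$. Grönwall's inequality gives $\Psi-\Psi^F\otimes c\to0$ uniformly in time.

It follows that $\Psi^F$ has yield $Y^*$. Its matrix $M$ is an $L^1$ limit of positive matrices, so it is positive. Equation (11) with $N=M$ then gives a loss operator on the system alone with $K_t\Psi^F_t=F_t\Psi^F_t$.

For this protocol the integrand of Eq. (10) vanishes almost everywhere. By Eq. (9) it would be non-negative for any other $K$, so $K_t$ maximizes $\operatorname{Tr}(K\mathcal G_t)$.

For a pure state $\psi$, put $u=P\psi$ and $w=PS\psi$. Then $\mathcal G_t=-\frac12(|u\rangle\langle w|+|w\rangle\langle u|)$, which has at most one positive eigenvalue. If $\mathcal G_t\ne0$, its kernel is orthogonal to $u$. The part of $K_t$ supported on that kernel can therefore be discarded, which gives the eigenvector rule.

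To obtain $\gamma_0$, take a continuous scalar multiplier $z$. Solve Eq. (2) and $\dot\psi=-iH\psi-\frac\gamma2F\psi$, form $u$ and $w$, and set

$$
\mu=\frac{\operatorname{Im}\langle u|w\rangle}{\|u\|^2},\qquad
\Phi_\gamma(z)=\frac{\|w-i\mu u\|}{\|u\|}+i\mu .
$$

At $\gamma=0$ this is a function $z_0$ that does not depend on $z$. Linear independence makes $z_0$ continuous, with positive real part. The map $\Phi$ is continuously differentiable near $(0,z_0)$ in the supremum norm. The implicit function theorem therefore gives a fixed point $z=\Phi_\gamma(z)$ for all small $\gamma$.

At the fixed point, $v=F\psi=\frac12[u-(w-i\mu u)/\operatorname{Re}z]$ is nonzero and satisfies $\langle v|u-v\rangle=0$. The projector $K$ onto $v$ thus obeys $K\psi=F\psi$ and $K(1-K)=0$. Equation (10) vanishes, so both $K$ and $z$ are optimal.

### Unrestricted loss

Work in the interaction picture, with or without a spectator. Let $\hat\psi$ be the normalized state and $k_t=\langle\hat\psi|K_t|\hat\psi\rangle$. Write the time average of $k_t$ as $\sin^2\vartheta$. The survival probability is then $e^{-\gamma T\sin^2\vartheta}$.

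The normalized state moves with speed $\frac\gamma2\|(K-k)\hat\psi\|\le\frac\gamma2\sqrt{k(1-k)}$. By concavity it turns through an angle of at most $\frac{\gamma T}4\sin2\vartheta$. Its initial angle from the kernel of the target is $\arcsin\sqrt{Y_0}$. This gives the upper bound in Eq. (6). Angles beyond $\pi/2$ need not be considered, since a smaller $\vartheta$ reaches $\pi/2$ with less loss.

For equality, let $\hat\psi^\perp$ be the unit tangent to the great circle leading to the target subspace. Take $K_t$ to project onto $\sin\vartheta\,\hat\psi-\cos\vartheta\,\hat\psi^\perp$. Then $k_t=\sin^2\vartheta$, and the state moves along that circle with speed $\frac\gamma4\sin2\vartheta$.

### Loss pulses and the all-strength criterion

We use the standard Zeno dragging construction [6]. A pulse with $K=|k\rangle\langle k|$ and duration $\tau$ tends to the projector $1-K$ as $\tau\to0$ and $\gamma\tau\to\infty$. This remains true for unbounded $H$ if $k$ is in its domain, because the coupling between $k$ and its complement is then bounded.

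If $\dim\mathcal H_{\rm adm}\ge2$, such pulses approximate any *reset*. By this we mean replacing $P\psi$ by another admissible vector of the same norm while leaving $(1-P)\psi$ unchanged.

To see this, let $e$ and $e'$ be the initial and final unit directions. Choose an admissible unit vector $e''\neq\pm e,\pm e'$ that has real overlap with both. These are two real conditions in at least four real dimensions. Divide each of the great-circle arcs $e\to e''$ and $e''\to e'$ into $n$ steps. At each step, remove the direction in the plane of the arc that is orthogonal to the next point. An arc of angle $\theta$ multiplies the amplitude by $\cos^n(\theta/n)\to1$. All these maps are contractions, so finitely many resets can be combined with free evolution.

We now prove Eq. (7). The vector $\chi_t=E_t\psi_t$ solves the lossless equation. Any final state $\psi'_T$ has $Y\ge2\operatorname{Re}\langle\chi_T|\psi_T'\rangle-Y_0$. A gain therefore results whenever resets raise $\operatorname{Re}\langle\chi|\psi'\rangle$, which equals $Y_0$ initially and is constant between resets.

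Suppose that no gain is possible, and put $u_t=P\psi_t$. Considering a single reset shows that $P\chi_t=\lambda(t)u_t$, with $\lambda(t)\ge0$, wherever $u_t\ne0$.

Next use two resets. At time $t$, replace $u_t$ by $e^{i\theta}u_t$. This changes the overlap by $\lambda(t)\|u_t\|^2(\cos\theta-1)$. At time $t+h$, the admissible component is $u_{t+h}+d$, where $d=(e^{i\theta}-1)Pe^{-iHh}u_t$. Reset it to be a positive multiple of $u_{t+h}$. This changes the overlap by

$$
\tfrac12\lambda(t+h)\Bigl[\|d\|^2-\frac{(\operatorname{Re}\langle u_{t+h}|d\rangle)^2}{\|u_{t+h}\|^2}\Bigr]+O(\theta^3).
$$

Here $\|Pe^{-iHh}u_t\|^2=\|u_t\|^2+O(h^2)$ and $\operatorname{Re}\langle u_{t+h}|d\rangle=O(\theta h)+O(\theta^2)$. The total change is

$$
\tfrac12\theta^2\|u_t\|^2\bigl[\lambda(t+h)-\lambda(t)+O(h^2)\bigr]+O(\theta^3),
$$

so $\dot\lambda\le0$ wherever $u_t\neq0$.

The function $\lambda=\operatorname{Re}\langle u|\chi\rangle/\|u\|^2$ is a ratio of real-analytic functions, and $u_0\ne0$. It is non-negative and non-increasing to the left of each zero of $u$, so it has no poles. Equation (7) therefore holds on all of $[0,T]$.

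Conversely, assume Eq. (7). We may take $\lambda$ to be the analytic ratio above, and $\lambda(0)=Y_0$. For any lossy trajectory $\psi'$, put $q_t=\langle\psi_t|\psi'_t\rangle$, which is a vector if a spectator is present. Then $\|q_t\|\le1$ and $\frac d{dt}\langle\chi_t|\psi'_t\rangle=\lambda\dot q$. Integrating by parts gives

$$
\langle\chi_T|\psi'_T\rangle=\lambda(T)q_T-\int_0^T\dot\lambda\,q_t\,dt .
$$

The left side has norm $\sqrt{Y_0Y}$, and the right side has norm at most $\lambda(0)=Y_0$. Hence $Y\le Y_0$.

### Vibronic bounds

Set $J=1$ and $\alpha=\kappa/2\nu$, and leave the oscillator untruncated. The acceptor eigenstates $|\tilde k\rangle$ have energies $\epsilon_0+k\nu$, with $\epsilon_0=\Delta/2-\nu\alpha^2$. Their overlaps with the number states are

$$
\langle\tilde k|0\rangle=e^{-\alpha^2/2}\frac{\alpha^k}{\sqrt{k!}},\qquad
\langle\tilde k|1\rangle=\Bigl(\frac k\alpha-\alpha\Bigr)\langle\tilde k|0\rangle .
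$$

All decimals below are evaluations of the displayed expressions.

*Holding a donor state.* Choose a unit vector $u\in\mathcal H_{\rm adm}$, and let $\Pi=|u\rangle\langle u|+1-P$. First reset the initial state to $u$. Then repeat three steps: evolve freely for a time $h$, remove the admissible directions orthogonal to $u$, and reset the phase of $u$ by an amount proportional to $h$.

The operator $(1-\Pi)H\Pi$ is bounded, so $\Pi e^{-iHh}\Pi=e^{-ih\Pi H\Pi}\Pi+O(h^2)$. By the Trotter formula, the evolution converges to that generated by $\Pi H\Pi$ with the diagonal entry on $u$ set to any chosen value. We choose $\epsilon_0$ and call the resulting Hamiltonian $H_u$.

*Exact optimum.* For any donor loss, $\dot Y\le\sqrt{Y(1-Y)}$. Hence $Y\le\sin^2(T/2)$ for $T\le\pi$, and $Y\le1$ afterwards. Within the window, this bound on $Y/T$ is largest at $T=2.5$.

To approach it, take $\mathcal H_{\rm adm}=\operatorname{span}\{|D,1\rangle,|D,\tilde0\rangle,|D,\tilde1\rangle\}$ and $u=|D,\tilde0\rangle$. The donor Hamiltonian maps $|\tilde0\rangle$ into the span of $|\tilde0\rangle$ and $|\tilde1\rangle$. Under $H_u$, the states $u$ and $|A,\tilde0\rangle$ therefore form a closed resonant pair with coupling $1/2$, and $Y=\sin^2(T/2)$.

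*Two admissible states.* Take $\nu=2$, so that $\alpha=0.3$, and take $T=2.5$ and $u=\sqrt{0.99}\,|D,0\rangle-0.1|D,1\rangle$. On the plane spanned by $u$ and $|A,\tilde0\rangle$, the Hamiltonian $H_u$ is resonant, with coupling

$$
g=\tfrac12e^{-0.045}(\sqrt{0.99}+0.03)=0.48994\ldots
$$

Let $V$ be the part of $H_u$ that couples this plane to its complement. Then

$$
\begin{aligned}
b_1&=\|Vu\|^2=\tfrac14-g^2+\tfrac12\kappa^2(0.1)^2<0.0172,\\
b_2&=\|V|A,\tilde0\rangle\|^2=\tfrac14(1-1.09\,e^{-0.09})<0.00096 .
\end{aligned}
$$

Without $V$, the transfer amplitude has modulus $\sin gT>0.9407$. The first-order correction vanishes. Since $V$ has real matrix elements, the exact second-order Duhamel remainder is at most

$$
\iint_{0<s<t<T}\sqrt{b_1\sin^2g(T-t)+b_2\cos^2g(T-t)}\,\sqrt{b_1\cos^2gs+b_2\sin^2gs}\;ds\,dt .
$$

Put $I_\pm=T^2/4\pm\sin^2(gT)/4g^2$, so that $I_+<2.485$ and $I_-<0.641$. Cauchy–Schwarz bounds the remainder by

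$$
\sqrt{(b_1I_-+b_2I_+)(b_1I_++b_2I_-)}<0.0242 .
$$

Thus $Y>0.9165^2$ and $R>0.335$. The inequality is strict, so it survives approximation by finitely many pulses of finite strength.

*Static loss.* Take $\nu=1.55$, $T=2.5$ and $u=(2|D,1\rangle-|D,0\rangle)/\sqrt5$. Let $\Pi=P_A+|u\rangle\langle u|$ and $K=1-\Pi$. In the state $u$, the donor Hamiltonian has mean $0.895$ and variance $0.6436$. Hence $\|KH\Pi\|^2\le\frac14+0.6436<1$.

Duhamel's formula gives $\|K\psi_t\|\le e^{-\gamma t/2}/\sqrt5+2/\gamma$. Integrating this bound shows that $\Pi\psi_T$ lies within $6/\gamma$ of $(2/\sqrt5)\,e^{-i\Pi H\Pi T}u$. Therefore

$$
\sqrt Y\ge\sqrt{\tfrac45(1-|s|^2)}-6/\gamma,\qquad s=\langle u|e^{-i\Pi H\Pi T}|u\rangle .
$$

Measure energies from $\epsilon_0$. Then $s=\sum_je^{-ix_jT}/f'(x_j)$, where the $x_j$ are the zeros of

$$
f(x)=x-(0.895-\epsilon_0)+\frac14\sum_{k\ge0}\frac{p_k}{k\nu-x},\qquad
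p_k=e^{-\alpha^2}\frac{\alpha^{2k}}{k!}\,\frac{(2k/\alpha-2\alpha-1)^2}{5}.
$$

The weights $1/f'(x_j)$ are positive and sum to one. To six decimals, $0.895-\epsilon_0=0.302258$, and $p_0,\dots,p_4$ are $0.541945$, $0.296910$, $0.141600$, $0.018188$ and $0.001291$. The remaining $p_k$ sum to less than $7\times10^{-5}$.

The function $f$ increases between its poles, so sign changes bracket its zeros. The three lowest are:

| $x_j$ (within $10^{-4}$) | $1/f'(x_j)$ (within $3\times10^{-4}$) |
|---|---|
| $-0.2638$ | $0.3364$ |
| $0.4925$ | $0.6133$ |
| $1.6095$ | $0.0453$ |

With the tabulated values, these three terms sum to $0.4413-0.3372i$, with modulus below $0.5555$. The tabulated uncertainties add less than $0.0012$, and all other zeros have total weight at most $0.0059$. Hence $|s|<0.563$, which proves Eq. (8).
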